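# A SHORT PROOF OF THE REMEZ INEQUALITY FOR MÜNTZ SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The bounded Remez type inequality of Borwein and Erdélyi for non-dense Müntz spaces is given a short, self-contained proof. The only tools are Rolle's Theorem and interpolation by translates of $(\sin t)/t$.

## 1. INTRODUCTION

By the theorem of Müntz and Szász, the convergence of a single series decides whether a system of powers can approximate every continuous function on $[0,1]$. Let $\Lambda:=\{\lambda_i\}_{i=0}^\infty$ with

$$0=\lambda_0<\lambda_1<\lambda_2<\cdots,$$

and let $M(\Lambda)$ consist of the finite real linear combinations of $x^{\lambda_0},x^{\lambda_1},\dots$. Then $M(\Lambda)$ fails to be dense in $C[0,1]$ exactly when

$$\sum_{i=1}^\infty \frac1{\lambda_i}<\infty. \tag{1.1}$$

Borwein and Erdélyi discovered that, under (1.1), the values of $p\in M(\Lambda)$ on a set of positive measure control $p$ everywhere to the left of that set, however many terms $p$ has. They treated lacunary sequences in [1], announced the general inequality in [2], and proved it in [3, Theorem 5.1]. Explicit constants followed in [4]. With this inequality they extended Müntz's Theorem to compact sets of positive measure and settled Newman's problem on products of Müntz polynomials.

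The proof in [3] has two parts. Comparison theorems for Descartes systems reduce the problem to the Chebyshev polynomials of the Müntz space on an interval $[1-s,1]$. These polynomials are then estimated by a bounded Chebyshev type inequality, which is the interval case of the theorem and needs its own proof.

The proof in Section 2 uses neither part. It works directly on the given set and consists of one elementary estimate, repeated for each dyadic block of exponents. No extremal polynomials, complex function theory, or earlier results on Müntz spaces are needed. Sections 3 and 4 record two known consequences that can be read off from it.

Several ingredients are borrowed. Passing through dyadic frequency scales, and paying for each estimate by exponential decay during a waiting period, is the strategy of Lebeau and Robbiano [6] in control theory; see [7] for an exposition and Phung and Wang [9] for an iteration on measurable sets of times. Removing exponents by first-order differential operators is familiar from Nazarov's proof of Turán's lemma on measurable sets [8]. Lemma 2.2 is a form of the classical generalized Rolle theorem (see Pólya [10]), and its integral formula also underlies von Golitschek's proof [5] of the density half of Müntz's Theorem. The interpolant in Lemma 2.3 is a finite Whittaker cardinal series. The contribution of this paper is the way these devices are combined.

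## 2. BOUNDED REMEZ TYPE INEQUALITY FOR $M(\Lambda)$

We write $m(\cdot)$ for Lebesgue measure, $\|f\|_A:=\sup_{A}|f|$, and $D:=d/dt$. The classical Remez inequality bounds a polynomial on an interval by its size on a subset of prescribed measure, with a constant that grows with the degree. In the following result, Theorem 2.1 of [2], the constant does not grow.

**Theorem 2.1.** *Assume (1.1) and let $s>0$. There is a constant $c$, determined by $\Lambda$ and $s$ alone, such that*

$$\|p\|_{[0,\varrho]}\le c\,\|p\|_A$$

*whenever $p\in M(\Lambda)$, $\varrho\ge0$, and $A\subset[\varrho,1]$ satisfies $m(A)\ge s$.*

We need two lemmas. Since $(D+\nu)v=e^{-\nu t}(e^{\nu t}v)'$, Rolle's Theorem shows that for any real $\nu$, *applying $D+\nu$ to a smooth real function lowers the number of its distinct zeros in an interval by at most one.*

**Lemma 2.2.** *Let $v\in C^\infty(\mathbb R)$ be real-valued with at least $r$ distinct zeros in $[a,b]$, and let $\nu_1,\dots,\nu_r>0$. Then*

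$$\nu_1\cdots\nu_r\,\|v\|_{[b,\infty)}\le\|(D+\nu_1)\cdots(D+\nu_r)v\|_{[a,\infty)}.$$

*Proof.* The case $r=0$ is trivial. For $r\ge1$, let $z$ be the largest of $r$ given zeros and put $w:=(D+\nu_1)v$. Then

$$v(t)=\int_z^t e^{-\nu_1(t-x)}w(x)\,dx,$$

so $\nu_1\|v\|_{[b,\infty)}\le\|w\|_{[z,\infty)}$. As $w$ has at least $r-1$ distinct zeros in $[a,z]$, the lemma follows by induction. □

**Lemma 2.3.** *Let $h>0$, let $N$ be a positive integer, and let $u$ be a bounded real function on a set $B\subset\mathbb R$ with $m(B)\ge Nh$. There is a real-valued $\varphi\in C^\infty(\mathbb R)$ that agrees with $u$ at $N$ points of $B$ and satisfies*

$$\|(D+\nu_1)\cdots(D+\nu_r)\varphi\|_{\mathbb R}\le N\|u\|_B\prod_{i=1}^r\Big(|\nu_i|+\frac\pi h\Big)$$

*for all $r$ and all real $\nu_1,\dots,\nu_r$.*

*Proof.* Since $\int_0^h\#\big(B\cap(y+h\mathbb Z)\big)\,dy=m(B)\ge Nh$, some progression $y+h\mathbb Z$ contains $N$ distinct points $t_1,\dots,t_N$ of $B$. Put

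$$\varphi(t):=\sum_{l=1}^N u(t_l)S(t-t_l),\qquad S(t):=\frac{\sin(\pi t/h)}{\pi t/h}=\frac h{2\pi}\int_{-\pi/h}^{\pi/h}e^{\mathrm i\xi t}\,d\xi .$$

The function $S$ equals $1$ at $0$ and vanishes on the rest of $h\mathbb Z$, so $\varphi(t_l)=u(t_l)$. Differentiating under the integral sign gives the bound. □

*Proof of Theorem 2.1.* **The scales.** For $j=0,1,\dots$ let

$$\omega_j:=2^{j-1}\lambda_1,\qquad n_j:=\#\{i\ge0:\lambda_i<2\omega_j\},\qquad L_j:=\prod_{0\le i<n_j}\frac{D+\lambda_i}{\omega_j}.$$

In particular $L_0=D/\omega_0$. By (1.1),

$$\sum_{j=0}^\infty\frac{n_{j+1}}{\omega_j}=\sum_{i=0}^\infty\ \sum_{j:\,4\omega_j>\lambda_i}\frac1{\omega_j}\le\frac2{\omega_0}+\sum_{i=1}^\infty\frac8{\lambda_i}<\infty .$$

By dominated convergence we can therefore fix an integer $J\ge0$, depending only on $\Lambda$ and $s$, so large that

$$\delta_j:=\frac{3\,n_{j+1}}{\max\{\omega_j,\omega_J\}}\qquad\text{satisfies}\qquad 2\sum_{j=0}^\infty\delta_j<s. \tag{2.1}$$

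By homogeneity it suffices to bound $\|p\|_{[0,\varrho]}$ when $\|p\|_A\le1$. Put

$$f(t):=p(e^{-t}),\qquad E:=\{t\ge0:e^{-t}\in A\}.$$

Then $|f|\le1$ on $E$, and $m(E)=\int_A dx/x\ge s$. By (2.1) there are points $T_0>T_1>\dots>0$ with

$$m(E\cap[0,T_j])=2\sum_{l\ge j}\delta_l .$$

Define

$$Q_j:=\sup_{t\ge T_j}e^{\omega_j(t-T_j)}|L_jf(t)|.$$

The operator $L_j$ annihilates every $e^{-\lambda_it}$ with $\lambda_i<2\omega_j$. Hence each $Q_j$ is finite, and $Q_j=0$ for all large $j$.

**The estimate at one scale.** We claim that

$$Q_j\le q_j^{\,n_{j+1}}(1+Q_{j+1}),\qquad\text{where}\quad q_j:=\Big(6+\frac{2\pi}{\theta_j}\Big)e^{-\theta_j},\quad \theta_j:=3\min\{1,2^{j-J}\}. \tag{2.2}$$

Fix $j$, drop the index from $\omega_j,\delta_j,\theta_j$, and write $k:=n_j$, $N:=n_{j+1}$, $a:=T_{j+1}$, $b:=T_j$. Note that $\omega\delta=\theta N$. Also $m(E\cap[a,b])=2\delta$, so $b-a\ge2\delta$. Put

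$$u(t):=e^{\omega(t-b)}f(t),\qquad P_r:=\prod_{0\le i<r}\frac{D+\lambda_i-\omega}{\omega}.$$

Then $P_ku=e^{\omega(t-b)}L_jf$ and $P_Nu=2^Ne^{\omega(t-b)}L_{j+1}f$. The first identity gives $Q_j=\|P_ku\|_{[b,\infty)}$. The second gives

$$\|P_Nu\|_{[a,\infty)}\le 2^NQ_{j+1}\sup_{t\ge a}e^{\omega(t-b)-2\omega(t-a)}\le 2^Ne^{-\theta N}Q_{j+1}. \tag{2.3}$$

The set $B:=E\cap[a,b-\delta]$ has measure at least $\delta$, and $\|u\|_B\le e^{-\theta N}$. Let $\varphi$ be given by Lemma 2.3 with $h:=\delta/N=\theta/\omega$. Since $|\lambda_i-\omega|\le3\omega$ for $i<N$,

$$\|P_r\varphi\|_{\mathbb R}\le Ne^{-\theta N}\Big(3+\frac\pi\theta\Big)^N,\qquad r\le N. \tag{2.4}$$

The function $u-\varphi$ has at least $N$ distinct zeros in $[a,b]$, so $P_k(u-\varphi)$ has at least $N-k$. Since $\lambda_i-\omega\ge\omega$ for $i\ge k$, Lemma 2.2 yields

$$\|P_k(u-\varphi)\|_{[b,\infty)}\le\|P_N(u-\varphi)\|_{[a,\infty)}.$$

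Combining this with (2.3) and (2.4), we obtain

$$Q_j\le\|P_k\varphi\|_{\mathbb R}+\|P_N\varphi\|_{\mathbb R}+\|P_Nu\|_{[a,\infty)}\le e^{-\theta N}\Big(2N\Big(3+\frac\pi\theta\Big)^N+2^NQ_{j+1}\Big).$$

As $2N\le2^N$, this proves (2.2).

**Conclusion.** For $j\ge J$ we have $q_j=(6+2\pi/3)e^{-3}<1/2$, so $Q_j\le(1+Q_{j+1})/2$. Since $Q_j=0$ for large $j$, downward induction gives $Q_J\le1$. For $j<J$ we have $1+q_j\le10\cdot2^{J-j}$, so (2.2) gives

$$1+Q_0\le c:=2\prod_{0\le j<J}\big(10\cdot2^{J-j}\big)^{n_{j+1}}. \tag{2.5}$$

This constant depends only on $\Lambda$ and $s$.

By the definition of $Q_0$, we have $|f'(t)|\le\omega_0Q_0e^{-\omega_0(t-T_0)}$ for $t\ge T_0$. Since $m(E\cap[0,T_0])<s$, there is a point $t^*\in E$ with $t^*>T_0$. For every $t\ge t^*$,

$$|f(t)|\le|f(t^*)|+\int_{T_0}^\infty|f'|\le1+Q_0\le c .$$

By continuity, $|p|\le c$ on $[0,e^{-t^*}]$. This interval contains $[0,\varrho]$, because $e^{-t^*}\in A$. □

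## 3. THE CONSTANT FOR $\lambda_i=i^\alpha$

Essentially sharp bounds for the exponents $\lambda_i=i^\alpha$ were obtained in [4]. For these exponents, (2.5) gives the following.

**Corollary 3.1.** *Let $\lambda_i=i^\alpha$ with $\alpha>1$, and let $0<s\le1$. Theorem 2.1 holds with $c=\exp\big(C_\alpha s^{-1/(\alpha-1)}\big)$, where $C_\alpha$ depends only on $\alpha$.*

*Proof.* Implied constants depend only on $\alpha$. We have $\omega_j=2^{j-1}$ and $n_{j+1}\le3\cdot2^{j/\alpha}$, so $\sum_j\delta_j=O(2^{-J(1-1/\alpha)})$. Hence (2.1) holds for some $J$ with $2^{J/\alpha}=O(s^{-1/(\alpha-1)})$. The constant in (2.5) then satisfies

$$\log c\le\log2+3\cdot2^{J/\alpha}\sum_{r=1}^\infty2^{-r/\alpha}\log(10\cdot2^r)=O\big(s^{-1/(\alpha-1)}\big).\qquad\square$$

## 4. NON-DENSENESS ON SETS OF POSITIVE MEASURE

Section 2 did not use Müntz's Theorem. It therefore provides an elementary proof of the non-denseness half of that theorem, in the general form due to Borwein and Erdélyi [2, 3].

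**Corollary 4.1.** *Assume (1.1). If $A\subset[0,\infty)$ is compact and $m(A)>0$, then $M(\Lambda)$ is not dense in $C[A]$.*

*Proof.* Dilations preserve $M(\Lambda)$, so we may assume $A\subset[0,1]$. Let $y:=\min A$, choose $\varrho>y$ with $s:=m(A\cap[\varrho,1])>0$, and put $g(x):=\max\{\varrho-x,0\}$. If $p\in M(\Lambda)$ and $\|p-g\|_A\le\varepsilon$, then $|p|\le\varepsilon$ on $A\cap[\varrho,1]$. Theorem 2.1 gives

$$\varrho-y-\varepsilon\le|p(y)|\le c\,\varepsilon,$$

which is impossible for small $\varepsilon$. □

## REFERENCES

1. P. Borwein and T. Erdélyi, *Lacunary Müntz systems*, Proc. Edinburgh Math. Soc. **36** (1993), 361–374.
2. P. Borwein and T. Erdélyi, *Müntz spaces and Remez inequalities*, Bull. Amer. Math. Soc. **32** (1995), 38–42.
3. P. Borwein and T. Erdélyi, *Generalizations of Müntz's Theorem via a Remez-type inequality for Müntz spaces*, J. Amer. Math. Soc. **10** (1997), 327–349.
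4. P. Borwein and T. Erdélyi, *Remez-type inequality for non-dense Müntz spaces with explicit bound*, J. Approx. Theory **93** (1998), 450–457.
5. M. von Golitschek, *A short proof of Müntz's theorem*, J. Approx. Theory **39** (1983), 394–395.
6. G. Lebeau and L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations **20** (1995), 335–356.
7. F. Marbach, *Time-iteration methods for controllability*, arXiv:2602.19272 (2026).
8. F. L. Nazarov, *Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type*, St. Petersburg Math. J. **5** (1994), 663–717.
9. K. D. Phung and G. Wang, *An observability estimate for parabolic equations from a measurable set in time and its applications*, J. Eur. Math. Soc. **15** (2013), 681–703.
10. G. Pólya, *On the mean-value theorem corresponding to a given linear homogeneous differential equation*, Trans. Amer. Math. Soc. **24** (1922), 312–324.
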